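\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}

\begin{document}

\title[Handles at a point of contact]{Adding handles to a minimal surface at a point of contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when handles can be added to a complete minimal surface of finite total curvature by a small perturbation. For an oriented surface with at most double points, two sheets must touch with opposite normals. Conversely, under nondegeneracy conditions, any number of handles can be added at a single such contact, whatever its order, with no change in the multiplicities of the ends. No symmetry is assumed. The period constraints reduce to a problem of Heine--Stieltjes type, and at a simple contact the necks lie at the zeros of a Hermite polynomial.
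\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Many complete minimal surfaces in $\RR^3$ were discovered by taking a known surface and giving it more handles while keeping the type of its ends. Chen and Gackstatter \cite{cg} did this for Enneper's surface, and their examples were continued to every genus by Sato \cite{sato} and by Weber and Wolf \cite{ww98}. Handles have also been added to the $n$-oids \cite{br}, to surfaces of Costa's type \cite{ww02} and to surfaces with two ends \cite{fs,angel}. The difficulty is always that each handle brings six real transcendental constraints on the periods of the Weierstrass data. The papers just mentioned treat one family at a time and use its symmetries to reduce the number of constraints.

Perturbation methods apply more widely, but restrict either the starting surface or the number of handles. Kapouleas \cite{kap} replaces a curve of transverse intersection by a very large number of handles. Traizet \cite{tr} places catenoidal necks between nearly parallel planes. The closest result to ours is the connected sum construction of Yang \cite{yang} (see also \cite{mpp}), in which two nondegenerate surfaces touching at a point are joined there by one neck. None of these answers the local form of the handle addition problem: \emph{which surfaces are limits of surfaces with the same type of ends and a fixed higher genus, and which genera occur?}

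We shall answer this question for oriented surfaces with at most double points, under the conditions A1--A3 of section 2. Handles can be added exactly when two sheets touch with opposite normals, and then every higher genus occurs. The new necks gather at the point of contact. If the sheets agree up to terms of order $m$, and there are $n$ necks, their rescaled positions are the zeros of a polynomial $y$ of degree $n$ satisfying
\begin{equation}\label{hs}
y''+\kappa z^{m-1}y'\equiv0 \pmod y ,
\end{equation}
where $\kappa\ne0$ is determined by the contact. The same construction joins two nondegenerate surfaces, not both planes, at any chosen points, with any number of additional handles. We do not solve the global problem, in which the new surface may be far from the old one.

The paper is arranged as follows. Section 2 recalls the spinor form of the Weierstrass representation \cite{ks} and proves the deformation lemma we need. Our notion of nondegeneracy is modelled on those of \cite{mr,pr}. In section 3 we show that a contact is necessary, by a blow-up argument of the kind used in \cite{ros}. Section 4 inserts the necks. We follow Traizet's plan of opening nodes, but we glue spinors, so that conformality is automatic and the matching conditions are linear. In section 5 we reduce the period constraints to (\ref{hs}) and solve them, obtaining our main results, Theorems \ref{main} and \ref{equiv}. The passage from equilibrium positions to a differential equation is that of Heine and Stieltjes. It is familiar in the theory of minimal surfaces \cite{connor}, and Hermite polynomials occur for helicoidal necks in \cite{tw}. Section 6 gives examples and section 7 says what remains open.

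\part{General Theory}

\section{Surfaces of finite total curvature}

\subsection{Spinor data}
We write $\RR^3=\CC\times\RR$ and $X=(\xi,h)$. Throughout, $X:M\to\RR^3$ is a complete conformal minimal immersion of finite total curvature, where $M$ is oriented and has finitely many components. By the theorems of Huber and Osserman \cite{oss}, $M=\overline M\setminus\{P_1,\ldots,P_k\}$ with $\overline M$ compact, and $\partial X$ has a pole of order $d_l+1\ge2$ at $P_l$. The integer $d_l$ is the \emph{multiplicity} of the end.

There is a line bundle $L$ on $\overline M$, with an isomorphism $L^2\cong K_{\overline M}\bigl(\sum(d_l+1)P_l\bigr)$, and a pair $s=(s_1,s_2)$ of holomorphic sections without common zeros on $\overline M$, such that
\begin{equation}\label{weier}
d\xi=s_1^2\,dz-\overline{s_2^2\,dz},\qquad dh=2\Re(s_1s_2\,dz).
\end{equation}
Here $z$ is a coordinate on $M$ and $L$ is trivialized by $\sqrt{dz}$. Conversely any such pair defines a complete minimal immersion of finite total curvature, with ends of multiplicities $d_l$, provided the periods of (\ref{weier}) vanish. For any pair $\sigma$ of sections we write $dX_\sigma$ for the $\RR^3$-valued form given by (\ref{weier}).

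The metric is $|s|^4|dz|^2$, the normal points vertically upwards where $s_2=0$, and the action of $SU(2)$ on $s$ rotates $X$. With $W=\det(s,s')$ we have
\begin{equation}\label{liouville}
\partial_z\partial_{\bar z}\log|s|^2=|W|^2/|s|^4 ,
\end{equation}
and the \emph{Jacobi fields} are the real solutions of
\begin{equation}\label{jacobi}
\partial_z\partial_{\bar z}v+2|W|^2|s|^{-4}v=0 .
\end{equation}
We shall also use the antilinear map
$$Js=(-\bar s_2,\bar s_1),\qquad J^2=-1 .$$
If the orientation is reversed, so that $\bar z$ becomes the coordinate, the same immersion is given by the spinor $iJs$.

\subsection{Deformations}
Call $X$ \emph{nondegenerate} if zero is the only Jacobi field which is $O(|z|^{d_l+1})$ at every end $P_l$, where $z$ is a coordinate centred at $P_l$.

\begin{lemma}\label{null}
A plane is nondegenerate. So is a connected non-flat surface whose bounded Jacobi fields form a space of dimension three.
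\end{lemma}

\begin{proof}
The first statement is Liouville's theorem. In the second case every bounded Jacobi field has the form $\langle c,N\rangle$, with $N$ the unit normal. Suppose that one with $c\ne0$ has the stated decay. Then the Gauss map has local degree at least $d_l+1$ at each $P_l$. Rotate so that $N(P_l)$ is vertical. By (\ref{weier}) $h$ is bounded near $P_l$ and $\xi=O(|z|^{-d_l})$. Thus the Jacobi field $\langle X,N\rangle$ is bounded, and so equals some $\langle c',N\rangle$. This makes $X$ a cone with vertex $c'$, hence a plane.
\end{proof}

Montiel and Ros \cite{mr} showed that the dimension is three whenever the branch values of the Gauss map of $\overline M$ lie on a great circle. This covers the catenoid, the Enneper surfaces of all orders, and every surface of genus zero whose Gauss map has degree two.

Choose a coordinate disc in each component of $M$ and let $\Delta$ be their union. Choose also smooth loops $\gamma_1,\ldots,\gamma_b$ which avoid $\Delta$ and form a basis of $H_1(M,\mathbb Z)$. We vary the complex structure by replacing $dz$ with $dz+\mu\,d\bar z$, where $\mu$ is smooth and compactly supported in $\Delta$. The holomorphic spinors for this structure are the solutions of
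$$\bar\partial_\mu\sigma:=\bigl(\sigma_{\bar z}-\mu\sigma_z-\tfrac12\mu_z\sigma\bigr)d\bar z=0 .$$
Indeed this equation makes each form $\sigma_\alpha\sigma_\beta(dz+\mu\,d\bar z)$ closed. Set
$$\mathcal F(\mu,\sigma)=\Bigl(\bar\partial_\mu\sigma,\ \oint_{\gamma_1}dX_\sigma,\ldots,\oint_{\gamma_b}dX_\sigma\Bigr),$$
where $\sigma$ is a pair of $C^{1,1/2}$ sections of $L$ and the first entry is of class $C^{0,1/2}$. The zeros of $\mathcal F$ near $(0,s)$ are complete minimal surfaces with the topology and end multiplicities of $X$.

\begin{lemma}\label{onto}
If $X$ is nondegenerate, the derivative $D\mathcal F$ at $(0,s)$ is surjective.
\end{lemma}

\begin{proof}
We may take $M$ connected. For a plane there are no loops and $L$ is the trivial bundle on the sphere, so $\bar\partial$ is onto. Suppose then that $X$ is not flat.

Since $\bar\partial$ is Fredholm, the range of $D\mathcal F$ is closed and of finite codimension. Consider a real functional annihilating it. By (\ref{weier}) the variation of $\langle(c,c_3),dX\rangle$ in the direction $\sigma$ is
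$$2\Re\bigl(\det(Hs,\sigma)\,dz\bigr),\qquad H=\begin{pmatrix}c_3&-c\\-\bar c&-c_3\end{pmatrix},$$
and $iH\in\mathfrak{su}(2)$. A complex linear functional vanishes when its real part does. We therefore obtain a pair $\tau$ of distributional sections of $K_{\overline M}\otimes L^{-1}$, and matrices $V_j\in\mathfrak{su}(2)$, such that for all $\mu$ and $\sigma$
\begin{equation}\label{coker}
\int_{\overline M}\det\Bigl(\tau,\ \bar\partial\sigma-\bigl(\mu s'+\tfrac12\mu_zs\bigr)d\bar z\Bigr)+\sum_j\oint_{\gamma_j}\det(V_js,\sigma)=0 .
\end{equation}
We must show that $\tau$ and the $V_j$ vanish.

Taking $\mu=0$ shows that $\tau$ is holomorphic away from the loops and jumps by $\pm V_js$ across $\gamma_j$. As $K_{\overline M}\otimes L^{-1}=L\bigl(-\sum(d_l+1)P_l\bigr)$, we have $|\tau|/|s|=O(|z|^{d_l+1})$ at $P_l$. Taking $\sigma=0$ and integrating by parts gives
\begin{equation}\label{dW}
\det(\tau,s')+\det(s,\tau')=0
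\end{equation}
on $\Delta$. The left side has no jumps, because the $V_j$ are traceless, so (\ref{dW}) holds on all of $M$. It says that $W$ does not change to first order when $s$ moves in the direction $\tau$.

The function $v=\Re\langle\tau,s\rangle/|s|^2$ also has no jumps, because the $V_j$ are skew-hermitian. Differentiating (\ref{liouville}) in the direction $\tau$ shows that $v$ satisfies (\ref{jacobi}). Nondegeneracy now gives $v=0$, that is
$$\tau(z)^T\,\overline{s(w)}+s(z)^T\,\overline{\tau(w)}=0$$
for $w=z$, and hence locally for all $z$ and $w$. Since $s_1,s_2$ are linearly independent it follows that $\tau=Vs$, with a matrix $V$ which is locally constant away from the loops. Now $V$ vanishes near the ends and jumps by $\pm V_j$ across $\gamma_j$. Thus $\sum V_j\gamma_j$ bounds a compact chain in $M$. All the $V_j$ are therefore zero, and then so is $V$.
\end{proof}

\subsection{Contact data}
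A \emph{contact} of $X$ is a pair of distinct points $q^\pm\in M$ with the same image and the same tangent plane. It is \emph{opposite} if $N(q^+)=-N(q^-)$.

Place the image at the origin with the tangent plane horizontal. Near $q^\pm$ we use the upward orientation, whether or not it agrees with that of $M$, and take $z=\int_{q^\pm}s_1^2$ as coordinate. After a dilation of $X$ these coordinates are defined on disjoint discs $U^\pm=\{|z|<1\}$. We choose $\Delta$ and the $\gamma_j$ to avoid these discs. The two sheets $X^\pm$ then have spinors
$$s^\pm=(1,g^\pm(z)),\qquad g^\pm(0)=0 .$$
If $M$ is connected, fix a path $\mathfrak c$ from $q^-$ to $q^+$ which avoids $\Delta$ and follows the positive real axis in $U^\pm$. Put
$$\mathbf D(\sigma)=\int_{\mathfrak c}dX_\sigma ,$$
so that $\mathbf D(s)=0$. We call the vertical component of $\mathbf D$ the \emph{gap}. Our conditions are the following.

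\medskip
A1. The surface $X$ is nondegenerate.

\medskip
A2. The two sheets do not coincide. Thus for some $m\ge2$ and $\kappa\neq0$,
\begin{equation}\label{order}
g^+(z)-g^-(z)=\kappa z^{m-1}+O(z^m),\qquad X^+(z)-X^-(z)=O(|z|^m).
\end{equation}

A3. The contact can be opened. This means that either $M$ has two components, one containing each of $q^\pm$, or $M$ is connected and the derivative of the gap does not vanish on $\ker D\mathcal F$.

\medskip
In the first case of A3 the sheets may be separated by a translation. In the second they separate at non-zero speed along a deformation of $X$.

\section{Where handles can appear}
Let $X_\nu:M_\nu\to\RR^3$ be minimal immersions of a fixed topological type. We say that they \emph{degenerate to} $X$ if there are a finite set $S\subset M$, unions of discs $S_\nu$ shrinking to $S$, and embeddings $M\setminus S_\nu\to M_\nu$ with relatively compact complement, under which $X_\nu\to X$ smoothly on compact subsets of $M\setminus S$. In this section all surfaces are oriented and the embeddings preserve orientation. We use the same language for compact surfaces with boundary.

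Besides the monotonicity formula we need three known results.
\begin{enumerate}
\item A sequence of minimal surfaces with locally bounded area and bounded total curvature subconverges, smoothly away from finitely many points and with multiplicity, to a branched minimal surface \cite{and,white}.
\item A complete connected minimal surface of finite total curvature with exactly two ends, both embedded, is a catenoid \cite{schoen}.
\item A compact minimal surface whose boundary projects bijectively onto a convex plane curve is a graph, and so a disc \cite{meeks}.
\end{enumerate}

\begin{lemma}\label{opposite}
Suppose that compact connected oriented minimal surfaces $\Sigma_\nu$, each with two boundary curves, degenerate at the origin to two embedded discs through the origin. Then the normals $N_1,N_2$ of these discs at the origin are opposite.
\end{lemma}

\begin{proof}
Write $\chi(\Sigma_\nu)=2-2n$ with $n\ge1$. We use induction on $n$. Shrink the discs so that their total curvature $\int|K|$ is less than $1$. By the Gauss--Bonnet formula a curvature $4\pi n$ concentrates at the origin. Take a ball of least radius $\varrho_\nu$ in which $\Sigma_\nu$ has curvature at least $4\pi n-1$. Then $\varrho_\nu\to0$. Rescale this ball to the unit ball and pass to a limit $\Sigma_\infty$ by (1). By monotonicity the area ratios of $\Sigma_\infty$ are at most two.

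The limit has no branch point. Such a point would have density two, and a small ball about it would cut from the rescaled $\Sigma_\nu$ a piece with one boundary curve, turning twice. By Gauss--Bonnet the curvature of this piece would be close to an odd multiple of $2\pi$. But the Gauss image of its boundary is short, so its curvature is close to a multiple of $4\pi$.

If $\Sigma_\infty$ is not flat then its density is everywhere less than two. It is therefore embedded with two ends, and is a catenoid by (2). Otherwise it consists of one or two planes, possibly equal.

Now take $R$ large, and consider the part of $\Sigma_\nu$ which lies outside the concentric ball of radius $R\varrho_\nu$ and inside two small fixed circles about the centres of the discs. Its curvature is less than $3$. It has two outer boundary curves and at most two inner ones. The normal is nearly constant on each, and the total geodesic curvature is near $2\pi$ on an outer curve and near $-2\pi$ on an inner one. A component of genus $g$ with $i$ outer curves thus has curvature near $4\pi(i-1+g)$, and $i\ge1$ by the maximum principle. Hence $i=1$ and $g=0$. Since $\Sigma_\nu$ is connected, each of the two components has an inner curve. They are therefore annuli, and $\Sigma_\infty$ has two ends.

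On either annulus the Gauss map takes the boundary into two small caps. Its degree over the complement of these caps is constant, and is zero because the curvature is less than $3$. The image lies in the caps, which must therefore meet. Letting $R$ grow and the circles shrink, we find that the ends of $\Sigma_\infty$ have normals $N_1$ and $N_2$.

If $\Sigma_\infty$ is a catenoid we are done. Otherwise it is a pair of planes with these normals. The part of $\Sigma_\nu$ in the large ball is connected, so the two planes are joined near one of the points where convergence fails. The piece which joins them satisfies the hypotheses of the lemma with some $n'$, where $1\le n'\le n$. If $n'=n$, a ball of radius $\varrho_\nu/2$ would contain curvature greater than $4\pi n-1$, contrary to our choice. So $n'<n$ and induction applies.
\end{proof}

\begin{proposition}\label{necessary}
Suppose that each point of $\RR^3$ has at most two preimages under $X$. If oriented surfaces with $\chi(M_\nu)\ne\chi(M)$ degenerate to $X$, then $X$ has an opposite contact.
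\end{proposition}

\begin{proof}
Cut $M_\nu$ along circles of small radius $\varepsilon$ about the points of $S$. The compact pieces stay bounded, by the convex hull property, and so have area $O(\varepsilon)$. By monotonicity each of their points lies within $O(\sqrt\varepsilon)$ of their boundary. The boundary circles of a connected piece therefore belong to points of $S$ with the same image, and there are at most two of them. A piece with one circle is a disc by (3). Not all pieces are discs, so Lemma \ref{opposite} applies to a subsequence.
\end{proof}

\part{The Construction}

\section{Gluing the spinors}
From now on we fix a contact satisfying A1--A3 and an integer $n\ge1$.

\subsection{The surface and its parameters}
Let $p_1^0,\ldots,p_n^0$ be distinct complex numbers, to be chosen in section 5. Our parameters range over the polydisc
$$\mathcal P=\bigl\{(p,\rho,b)\in\CC^{3n}:\ |p_j-p_j^0|,\ |\rho_j-1|,\ |b_j|\le\varepsilon\bigr\},$$
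where $\varepsilon$ is small and fixed. For small $t>0$ put $\lambda=\log(1/t)$ and
\begin{equation}\label{params}
\begin{gathered}
a_j^+=tp_j,\qquad a_j^-=tp_j-t^{m-1/2}b_j,\qquad r_j^+=t^m\rho_j,\qquad r_j^-=-t^m\bar\rho_j,\\
\delta=4(m+n-1)\,t^m\lambda .
\end{gathered}
\end{equation}
All estimates below are uniform on $\mathcal P$ as $t\to0$.

Remove from $U^\pm$ the discs $D_j^\pm=\{|z-a_j^\pm|<|r_j^\pm|\}$. Identify the two boundary circles of index $j$ by the mutually inverse maps
$$\phi_j^\pm(z)=a_j^\mp+\overline{(r_j^\pm)^2/(z-a_j^\pm)} ,$$
and call the resulting connected surface $M_t$. For a $\CC^2$-valued function $f$ set
$$(T_j^\pm f)(z)=\frac{r_j^\pm}{z-a_j^\pm}\,Jf\bigl(\phi_j^\pm(z)\bigr).$$
Since $d\overline{\phi_j^\pm}=-(r_j^\pm)^2(z-a_j^\pm)^{-2}dz$, substitution in (\ref{weier}) and the relation $J^2=-1$ give
\begin{equation}\label{Tprops}
dX_{T_j^\pm f}=(\phi_j^\pm)^*dX_f,\qquad T_j^\pm T_j^\mp=1 .
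\end{equation}
A spinor $\tilde s$ thus defines a $1$-form on $M_t$ provided that, near each circle,
\begin{equation}\label{match}
\tilde s^{\,+}=T_j^+\tilde s^{\,-} .
\end{equation}
Observe that $T_j^\pm$ preserves the supremum norm on the circles. It takes functions holomorphic in $D_j^\mp$ to functions holomorphic outside $D_j^\pm$ and vanishing at infinity.

\subsection{The spinor}
Let $\psi$ be a cut-off function on $U^\pm$, equal to $1$ for $|z|\le1/2$ and to $0$ for $|z|\ge3/4$. We seek $\tilde s$ in the form
\begin{equation}\label{ansatz}
\tilde s=\sigma+\psi u,\qquad u=\sum_ju_j^\pm\ \text{ on }U^\pm ,
\end{equation}
where $u_j^\pm$ is holomorphic outside $D_j^\pm$, continuous up to the boundary, and zero at infinity. In the variables $(z-a_j^\pm)/r_j^\pm$ such collections form a fixed Banach space under the supremum norm. By the maximum principle
\begin{equation}\label{decay}
|u_j^\pm(z)|\le\|u\|\,|r_j^\pm|/|z-a_j^\pm| .
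\end{equation}

Given $u$ with $\|u\|\le2$ we determine $\mu$ and $\sigma$ from
\begin{equation}\label{exterior}
\mathcal F(\mu,\sigma)=(-u\,\bar\partial\psi,0,\ldots,0),\qquad \text{gap}=\delta .
\end{equation}
(Where the upward orientation is not that of $M$, we first convert $u$ by the real linear rule $u\mapsto iJu$.) When $M$ has two components we omit the second equation and simply define $\mathbf D=(0,\delta)$.

By Lemma \ref{onto} and A3, the left sides of (\ref{exterior}) define a smooth map with surjective derivative. This remains so when $\mu$ is restricted to a suitable finite dimensional space, and the kernel is then finite dimensional. We fix a smooth local right inverse and use it to solve (\ref{exterior}). By (\ref{decay}) the term $u\,\bar\partial\psi$ has H\"older norm $O(t^m\|u\|)$. Hence $\sigma$ is a Lipschitz function of $u$ with constant $O(t^m)$, and
\begin{equation}\label{small}
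\mu=O(t^m\lambda),\qquad \sigma-s=O(t^m\lambda),\qquad \mathbf D=\bigl(O(t^m\lambda),\delta\bigr).
\end{equation}
The spinor (\ref{ansatz}) is now holomorphic for the structure $\mu$, and $dX_{\tilde s}$ has no periods on the $\gamma_j$. Also $\sigma$ is holomorphic for $|z|<1/2$.

It remains to arrange (\ref{match}). Near $D_j^\pm$ write $\tilde s=f_j^\pm+u_j^\pm$, where
$$f_j^\pm=\sigma+\sum_{k\ne j}u_k^\pm$$
is holomorphic within a distance of order $t$ from $a_j^\pm$. By (\ref{Tprops}) it is enough to solve
\begin{equation}\label{fixed}
u_j^\pm=T_j^\pm f_j^\mp ,\qquad j=1,\ldots,n,
\end{equation}
for then $T_j^+(f_j^-+u_j^-)=u_j^++f_j^+$.

\begin{proposition}\label{glue}
For small $t$ the equations (\ref{fixed}) have a unique solution with $\|u\|\le2$, and it depends continuously on the point of $\mathcal P$. Moreover
\begin{align}
u_j^\pm(z)&=\frac{r_j^\pm}{z-a_j^\pm}\bigl((0,1)+O(t)\bigr)&&\text{outside }D_j^\pm,\label{uest}\\
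f_j^\pm(z)&=(1,G_j^\pm)+O(t^m\lambda)&&\text{on }\overline{D_j^\pm},\label{fest}
\end{align}
where
\begin{equation}\label{G}
G_j^\pm=g^\pm(a_j^\pm)+\sum_{k\ne j}\frac{r_k^\pm}{a_j^\pm-a_k^\pm}=O(t).
\end{equation}
The two components of $\tilde s$ have no common zero, either on $M_t$ or at the ends.
\end{proposition}

\begin{proof}
For $k\ne j$ the bound (\ref{decay}) gives $u_k^\pm=O(t^{m-1}\|u\|)$ on $D_j^\pm$. Together with (\ref{small}) this shows that $f_j^\pm=(1,0)+O(t)$ there. The right side of (\ref{fixed}) therefore maps the ball $\|u\|\le2$ into itself, with Lipschitz constant $O(t^{m-1})$. It is continuous in the parameters, so the contraction principle gives the first statement. Equation (\ref{uest}) follows since $J(1,0)=(0,1)$.

Inserting (\ref{uest}) in the definition of $f_j^\pm$ makes an error $O(t^m)$. So does replacing $z\in D_j^\pm$ by $a_j^\pm$. With (\ref{small}) this proves (\ref{fest}).

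Finally $\tilde s_1=1+O(t)$ on what remains of $U^\pm$, by (\ref{small}) and (\ref{uest}). On the rest of $\overline M$ we have $\tilde s=\sigma$, which is uniformly close to $s$.
\end{proof}

By (\ref{fixed}) the $u_j^\pm$ extend holomorphically across their circles. Thus $dX_{\tilde s}$ is a smooth closed form on $M_t$, and is locally the differential of a minimal immersion.

\section{Solving the period constraints}
Two vector constraints remain for each neck, and we have six real parameters for each neck with which to satisfy them.

\subsection{The periods around the necks}
Let $\mathfrak a_j$ be the boundary of $D_j^+$. Terms quadratic in $f_j^+$, and terms quadratic in $u_j^+$, have zero integral over $\mathfrak a_j$. For the cross terms we use (\ref{fixed}) and (\ref{fest}), which give on $\mathfrak a_j$
$$f_j^+=(1,G_j^+)+O(t^m\lambda),\qquad u_j^+=\frac{r_j^+}{z-a_j^+}\Bigl(\bigl(-\overline{G_j^-},1\bigr)+O(t^m\lambda)\Bigr).$$
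The neck is tilted by an angle of order $t$, and for $m\ge3$ this would hide the term we want. We therefore measure the period in the frame obtained by applying the rotation
$$\bigl(1+|G_j^+|^2\bigr)^{-1/2}\begin{pmatrix}1&\overline{G_j^+}\\-G_j^+&1\end{pmatrix}\in SU(2).$$
In this frame, with errors $O(t^{2m}\lambda)$,
$$\oint_{\mathfrak a_j}\tilde s_1^2\,dz=4\pi i\,r_j^+\,\overline{(G_j^+-G_j^-)},\qquad \oint_{\mathfrak a_j}\tilde s_2^2\,dz=0,\qquad \oint_{\mathfrak a_j}\tilde s_1\tilde s_2\,dz=2\pi i\,r_j^+\bigl(1+G_j^+\overline{G_j^-}\bigr).$$
Write the rotated period of $dX_{\tilde s}$ as $\bigl(4\pi i\,r_j^+t^{m-1}\overline{A_j},\,-4\pi t^mA_j'\bigr)$. From (\ref{order}), (\ref{params}) and (\ref{G}) we obtain
\begin{equation}\label{Alim}
A_j=\kappa p_j^{m-1}+\sum_{k\ne j}\frac{\rho_k+\bar\rho_k}{p_j-p_k}+O(t^{1/2}),\qquad A_j'=\Im\rho_j+O(t).
\end{equation}

\subsection{The periods through the necks}
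On each sheet take a path from $z=1/2$ to the $j$-th circle. It follows the real axis until $|z|$ is of order $t$, then keeps a distance of order $t$ from the other discs, and approaches $D_j^\pm$ radially. A final arc of the circle makes the two paths end at identified points. The paths may be chosen continuously over $\mathcal P$, with bounded winding about each $a_k^\pm$. Along them $\int|dz|/|z-a_k^\pm|=O(\lambda)$ and
\begin{equation}\label{logs}
\int\frac{dz}{z-a_k^\pm}=\begin{cases}-m\lambda+O(1),&k=j,\\ -\lambda+O(1),&k\ne j.\end{cases}
\end{equation}

Let $X_\sigma^\pm$ be primitives of $dX_\sigma$ on $|z|\le1/2$ with $X_\sigma^+(0)-X_\sigma^-(0)=\mathbf D$. If $M$ is connected, the two paths and the part of $\mathfrak c$ joining their initial points form a loop $\mathfrak b_j$. We let $\mathbf B_j$ be the period of $dX_{\tilde s}$ over this loop, oriented along $\mathfrak c$. If $M$ has two components, we integrate $dX_{\tilde s}$ along the two paths from the initial values $X_\sigma^\pm(1/2)$. We then let $\mathbf B_j$ be the final value on the $+$ sheet minus that on the $-$ sheet.

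By (\ref{small}) and (\ref{uest}), along the paths
$$\tilde s_1\tilde s_2-\sigma_1\sigma_2=\sum_k\frac{r_k^\pm}{z-a_k^\pm}\bigl(1+O(t)\bigr),\qquad \tilde s_\alpha^2-\sigma_\alpha^2=O\Bigl(\sum_k\frac{t^m}{|z-a_k^\pm|}\Bigr),$$
while $\tilde s-\sigma=O(t^m)$ on the part of $\mathfrak c$ used. Thus (\ref{logs}) gives in both cases
$$\mathbf B_j=X_\sigma^+(a_j^+)-X_\sigma^-(a_j^-)+\Bigl(O(t^m\lambda),\ -4t^m\lambda\Re\Bigl[(m-1)\rho_j+\sum_k\rho_k\Bigr]+O(t^m)\Bigr).$$
By (\ref{small}) and then (\ref{order}),
$$X_\sigma^+(a_j^+)-X_\sigma^-(a_j^-)=\mathbf D+X^+(a_j^+)-X^-(a_j^-)+O(t^m)=\mathbf D+\bigl(t^{m-1/2}b_j,0\bigr)+O(t^m).$$
Write $\mathbf B_j=\bigl(t^{m-1/2}B_j,\,-4t^m\lambda B_j'\bigr)$. Our choice of $\delta$ now yields
\begin{equation}\label{Blim}
B_j=b_j+O(t^{1/2}\lambda),\qquad B_j'=(m-1)\Re(\rho_j-1)+\sum_k\Re(\rho_k-1)+O(1/\lambda).
\end{equation}

\subsection{Heine and Stieltjes}
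In the limit $t\to0$ the equations $A_j'=B_j=B_j'=0$ form a nonsingular linear system with solution $\rho_j=1$, $b_j=0$. The equations $A_j=0$ then read
\begin{equation}\label{balance}
\kappa p_j^{m-1}+\sum_{k\ne j}\frac{2}{p_j-p_k}=0,\qquad j=1,\ldots,n.
\end{equation}
If $y=\prod(z-p_j)$, the sum here is $y''(p_j)/y'(p_j)$. So for distinct $p_j$ the system (\ref{balance}) is equivalent to (\ref{hs}).

\begin{lemma}\label{heine}
For $m\ge2$, $n\ge1$ and $\kappa\ne0$, the monic solutions of (\ref{hs}) of degree $n$ form a finite non-empty set. Each has simple zeros.
\end{lemma}

\begin{proof}
Write $y=z^n+e_1z^{n-1}+\dots+e_n$ and give $e_i$ weight $i$. Let $\Theta:\CC^n\to\CC^n$ take $(e_i)$ to the remainder of $y''+\kappa z^{m-1}y'$ on division by $y$. In the coefficient of $z^i$ the second term contributes a polynomial of weight $n+m-2-i>0$, and the first contributes one of lower weight.

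The parts of highest weight vanish together only when $y$ divides $z^{m-1}y'$. Comparing orders at a non-zero root shows that this forces $y=z^n$. Hence $\Theta$ is proper. A proper holomorphic self-map of $\CC^n$ is onto and has finite fibres, which proves the first statement.

A solution satisfies $y''+\kappa z^{m-1}y'=Qy$ for some polynomial $Q$. A multiple zero would make $y$ vanish identically.
\end{proof}

\subsection{The main results}
Choose a solution $y$ and let $p_1^0,\ldots,p_n^0$ be its zeros. Take $\varepsilon$ so small that (\ref{balance}) has no other solution with all $|p_j-p_j^0|\le\varepsilon$. By (\ref{Alim}) and (\ref{Blim}) the continuous maps
$$E_t=(A_j,A_j',B_j,B_j')_{j=1}^n:\ \mathcal P\to\RR^{6n}$$
converge uniformly to a map $E_0$ whose only zero is the centre of $\mathcal P$.

Deform $E_0$ by moving each coefficient $\rho_k+\bar\rho_k$ in (\ref{Alim}) linearly to $2$. No new zero appears, since the other equations still force $\rho_k=1$. We arrive at the product of an invertible real affine map and the holomorphic map given by (\ref{balance}). An isolated zero of a holomorphic map has positive degree, so $E_0$ has non-zero degree. For all small $t$, then, $E_t$ has a zero in $\mathcal P$, and any such zero tends to the centre as $t\to0$.

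At this zero $dX_{\tilde s}$ has no periods on the $\gamma_j$ or on the boundary circles. It therefore has a primitive on $M$ less the discs. The equations $\mathbf B_j=0$ say that this primitive takes the same values on identified circles, so it is a map $X_t:M_t\to\RR^3$. By Proposition \ref{glue} it is a complete minimal immersion. In the coordinate $\zeta=(z-a_j^+)/r_j^+$ the spinor tends to $(1,1/\zeta)$, which is that of a vertical catenoid with waist radius $2$. We have proved the following.

\begin{theorem}\label{main}
Let $X$ have a contact satisfying A1--A3. Let $n\ge1$ and let $p_1^0,\ldots,p_n^0$ be the zeros of a solution of (\ref{hs}) of degree $n$. For every small $t>0$ there is a complete connected minimal immersion $X_t:M_t\to\RR^3$ of finite total curvature with these properties.
\begin{enumerate}
\item The surface $M_t$ is $M$ with $n$ necks joining the two sheets, so $\chi(M_t)=\chi(M)-2n$. It is orientable unless $M$ is connected and the contact is not opposite.
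\item The ends of $X_t$ have the same multiplicities as those of $X$.
\item As $t\to0$ the $X_t$ degenerate to $X$, with $S=\{q^+,q^-\}$.
\item The $j$-th neck lies at $(tp_j^0,0)+o(t)$. When magnified by $t^{-m}$ it converges to a vertical catenoid of waist radius $2$.
\end{enumerate}
\end{theorem}

The statement on orientability holds because the maps $\phi_j^\pm$ reverse the upward orientations. Combining the theorem with Proposition \ref{necessary} answers the question of the introduction.

\begin{theorem}\label{equiv}
Let $X$ be connected and nondegenerate, of genus $g$, with at most two preimages of any point. Suppose that its opposite contacts, if any, satisfy A2 and A3. The following are equivalent.
\begin{enumerate}
\item Oriented minimal surfaces of some genus greater than $g$ degenerate to $X$.
\item The surface $X$ has an opposite contact.
\item For every $g'>g$, complete oriented minimal surfaces of genus $g'$, with the end multiplicities of $X$, degenerate to $X$.
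\end{enumerate}
\end{theorem}

For two separate surfaces only A1 is a restriction.

\begin{corollary}\label{sum}
Let $X_1,X_2$ be connected nondegenerate surfaces of genera $g_1,g_2$, not both planes, and choose any point on each. For every $g\ge g_1+g_2$ there are complete connected orientable minimal surfaces of genus $g$, with the end multiplicities of $X_1$ and $X_2$ together, which degenerate to congruent copies of $X_1$ and $X_2$ touching at the chosen points.
\end{corollary}

\begin{proof}
Move the surfaces into contact. If the sheets coincide, rotate one about the common normal. They cannot coincide for every angle, since a rotationally symmetric minimal disc is flat. Now apply Theorem \ref{main} with $n=g-g_1-g_2+1$.
\end{proof}

\section{Some illustrations}

\subsection{Simple contacts}
When $m=2$ a comparison of leading coefficients turns (\ref{hs}) into $y''+\kappa zy'=n\kappa y$. Its polynomial solution is a multiple of the Hermite polynomial $H_n\bigl(z\sqrt{-\kappa/2}\bigr)$. The necks therefore lie asymptotically on the line $\kappa z^2\le0$. This is the line along which the height difference $\delta+\Re(\kappa z^2)$ of the sheets falls most rapidly.

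A catenoid has a simple contact with each of its tangent planes. So for every tangent plane, and every genus, there are surfaces with three embedded ends which degenerate to the union of the catenoid and that plane.

\subsection{Contacts of higher order}
The Enneper surface $s=(1,z^{m-1})$ has a contact of order $m$ with the horizontal plane, and $\kappa=1$. For $n=mk$ put $y=Y(x)$ with $x=-z^m/m$. The equation $y''+z^{m-1}y'=nz^{m-2}y$ becomes
$$xY''+\Bigl(1-\frac1m-x\Bigr)Y'+kY=0 ,$$
which is solved by the Laguerre polynomial $L_k^{(-1/m)}$. Its zeros are positive, so the necks form a star with $k$ of them on each of the $m$ rays $z^m<0$.

For $m=2$ and any $n$ we obtain surfaces with ends of multiplicities $1$ and $3$. Two-ended surfaces of this total curvature were sought in \cite{fs} and have been constructed in every genus in \cite{angel}.

\subsection{A surface which touches itself}
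To see that the second case of A3 occurs, take $M=\CC$ with coordinate $w$ and
$$s_1=(1-w)(1+\beta w),\qquad s_2=(1+w)(1-\beta w),\qquad \beta>1 .$$
These have no common zero and there are no periods. The Gauss map has degree two, so A1 holds. The normals at $w=\pm1$ are vertical and opposite, and (\ref{weier}) gives
$$X(1)-X(-1)=\Bigl(0,\ \frac{8}{15}(5-\beta^2)\Bigr).$$
Thus $\beta=\sqrt5$ gives an opposite contact, and varying $\beta$ verifies A3.

With $q^+$ the point $w=-1$ we find $(g^+)'(0)=(1+\beta)/\bigl(8(1-\beta)^3\bigr)$. The map $w\mapsto-w$ acts as $(\xi,h)\mapsto(\bar\xi,-h)$, so $(g^-)'(0)=-(g^+)'(0)$. Hence A2 holds with $m=2$. This surface of genus zero is therefore a limit of surfaces of every genus with a single end of the same multiplicity.

\part{Closing Remarks}

\section{Conclusions}
We have seen that a double point can absorb handles of a fixed genus only if its sheets touch with opposite normals (Proposition \ref{necessary}). Under A1--A3 such a point can absorb any number of them (Theorem \ref{main}). The heights of the necks force their sizes to be asymptotically equal, and what is left of the period constraints is the holomorphic system (\ref{balance}). Because it is holomorphic we did not need its solutions to be nondegenerate, and this is why contacts of every order could be treated together.

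Our results stop short of the general handle addition problem in three ways. We have not treated degenerate surfaces. We have not decided which handles can appear at a point with three or more sheets. Finally, A3 requires either a second surface or a deformation of the first. The method therefore says nothing about one-ended surfaces of least total curvature, and in particular does not answer the existence question for non-orientable ones raised in \cite[\S4.2]{fs}.

\end{document}
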